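\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amssymb}
\parskip=\smallskipamount

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[The complement of a ball is not subelliptic]{A short proof that the complement of a ball in $\C^n$, $n\geq 3$, is not subelliptic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andrist and Wold proved that $\C^n\setminus\overline{\B^n}$ is not subelliptic for $n\geq3$, using Siu's extension theorem for locally free sheaves. We give a short proof from textbook results. It works near the boundary of one large polydisc and extends no bundle or sheaf. The same proof applies to the complement of every infinite compact subset of $\C^n$, $n\geq 3$, which is sharp.
\end{abstract}

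\maketitle

\section{Introduction}

A \emph{spray} on a complex manifold $X$ is a holomorphic vector bundle $\pi:E\to X$ with a holomorphic map $s:E\to X$ such that $s(0_x)=x$ for all $x\in X$. The manifold is \emph{subelliptic} \cite{F} if it has finitely many sprays $(E_j,\pi_j,s_j)$ with
\[
\sum_j \mathrm d_{0_x}s_j(E_{j,x})=T_xX\qquad\text{for all }x\in X.
\]
It is \emph{elliptic} \cite{G} if one spray suffices.

\subsection*{Known results}
Andrist and Wold \cite{AW} proved that $\C^n\setminus\overline{\B^n}$ is not subelliptic for $n\geq3$. They extend the bundles, and then the sprays, across a point of the sphere. This rests on Siu's extension theorem for locally free sheaves and on an accompanying uniqueness result from the theory of gap sheaves \cite[pp.~225 and 144]{Siu}.

Andrist, Shcherbina and Wold \cite[Theorem~1.1]{ASW}, again using Siu's theorem, treated compact sets $K$ in Stein manifolds of dimension at least three. If the complement of $K$ is elliptic, then $K$ has only finitely many accumulation points. If the complement is subelliptic and smoothly bounded, then $K$ is empty. Kusakabe \cite{K20} found countable compact sets in $\C^n$, $n\geq3$, whose complements are Oka but not subelliptic.

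Recently Kusakabe \cite[Corollary~1.5]{K26} proved that $\C^n\setminus\overline{\B^n}$ is not elliptic for every $n\geq2$. He does not extend the bundle. Instead he uses generic smoothness and generic topological triviality of algebraic families, a plurisubharmonic barrier, and Levi's extension theorem. That result concerns a single dominating spray.

\subsection*{What is new}
We give a simpler proof of the Andrist--Wold theorem. It yields the following stronger statement.

\begin{theorem}
Let $n\geq3$, let $K\subset\C^n$ be an infinite compact set, and put $X=\C^n\setminus K$. There is a point $x\in X$ such that $s(E_x)=\{x\}$ for every spray $(E,\pi,s)$ on $X$. In particular, $X$ is not subelliptic. If $K=\overline{\B^n}$, then every spray on $X$ is trivial, that is, $s=\pi$.
\end{theorem}

Complements of finite sets are elliptic \cite{G}. So, for $n\geq3$ and $K$ compact, $\C^n\setminus K$ is subelliptic if and only if $K$ is finite. To my knowledge this characterization is new. It covers, for example, a convergent sequence together with its limit.

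The simplification comes from Lemma~\ref{rigid}, an application of Liouville's theorem. It shows that we never need to approach $K$: it is enough to have sections of $E$ near the boundary of one large polydisc. There $E$ is already defined on a larger set, and Laurent series and a compactness argument produce the sections (Section~\ref{sections}). The extension theory of sheaves and all analysis at the boundary of $K$ drop out.

The techniques of Section~\ref{sections} are classical. Lemma~\ref{cousin} is Cartan's Laurent series argument \cite{C}. Lemma~\ref{finite} combines the bumping method of Andreotti and Grauert \cite{AG} with the finiteness argument of Cartan and Serre \cite{CS}. As recorded in \cite{ASW}, Siu had suggested Andreotti--Grauert methods for the bundle extension problem. We quote no theorem from that theory, since for a polydisc $n$ explicit bumps suffice. The idea of applying Hartogs' theorem to a spray comes from \cite{AW}.

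\subsection*{Tools}
An \emph{annulus} is a set $A=\{\zeta\in\C:r<|\zeta|<R\}$ with $1<r<R<\infty$, and \emph{its disc} is $D=\{|\zeta|<R\}$. Besides elementary function theory and the exact sequences of sheaf cohomology, we use four textbook facts. None of them requires $n\geq3$. See \cite{GR} for (C) and (S), and \cite[Section~5.2]{GH} for (R).

\begin{itemize}
\item[(H)] \emph{Hartogs.} Let $P$ be a connected complex manifold, $P_0\subset P$ a nonempty open set, and $A$ an annulus with disc $D$. Every holomorphic function on $(P\times A)\cup(P_0\times D)$ extends holomorphically to $P\times D$. (Its negative Laurent coefficients vanish on $P_0$, hence on $P$.)

\item[(R)] \emph{Rouch\'e.} Let $\Omega\subset\C^n$ be a bounded domain. Let $f_t$, $t\in\C$, be a continuous family of holomorphic maps from a neighbourhood of $\overline\Omega$ to $\C^n$, without zeros on $\partial\Omega$. The number of zeros of $f_t$ in $\Omega$, counted with multiplicity, is finite and independent of $t$. At a zero of multiplicity one the Jacobian matrix is invertible.

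\item[(C)] \emph{Cartan's Theorems A and B.} A holomorphic vector bundle $E$ on a Stein manifold is generated by its global sections and has no cohomology in positive degrees. We use two standard consequences. First, the cohomology of a vector bundle can be computed from any cover by Stein open sets (Leray). Second, over a relatively compact Stein open subset of a Stein manifold, $E$ is a direct summand of a trivial bundle: Theorem A gives a surjection $\cO^N\to E$ there, and Theorem B splits it.

\item[(S)] \emph{Schwartz.} Let $u,c:M\to N$ be continuous linear maps of Fr\'echet spaces, with $u$ surjective and $c$ compact. Then the image of $u-c$ has finite codimension.
\end{itemize}

\section{Omitted points are fixed}

Let $n$, $K$ and $X$ be as in the Theorem. After a dilation, $K$ lies in the closed unit polydisc. Given annuli $A_1,\dots,A_n$ with discs $D_1,\dots,D_n$, put
\[
\Delta=D_1\times\dots\times D_n,\qquad
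U_j=\{z\in\Delta:z_j\in A_j\},\qquad
G=U_1\cup\dots\cup U_n.
\]
We call $G$ a \emph{shell}. It is a connected open subset of $X$, and $\Delta\setminus G$ is a compact polydisc containing $K$. Each $U_j$ is a product of planar domains, hence Stein.

\begin{lemma}\label{rigid}
Let $G$ be a shell and let $F:G\times\C\to X$ be holomorphic, with $F(z,0)=z$. Then $F$ extends to a holomorphic map $\Delta\times\C\to\C^n$, and the extension satisfies $F(a,t)=a$ for all $a\in K$ and $t\in\C$.
\end{lemma}

\begin{proof}
By (H), $F$ extends from $(U_1\cup U_2)\times\C$ to $\Delta\times\C$. By the identity theorem, the extension agrees with $F$ on $G\times\C$ and satisfies $F(z,0)=z$ on $\Delta$.

Fix $a\in K$. Since $F$ omits $a$ on $G\times\C$, all solutions $z\in\Delta$ of
\[
F(z,t)=a
\]
lie in the compact set $\Delta\setminus G$. For $t=0$ the only solution is $z=a$, and it is simple. Apply (R) on a polydisc $\Omega$ with $\Delta\setminus G\subset\Omega\Subset\Delta$. For every $t$ there is then exactly one solution $z(t)$, and it is simple. By the implicit function theorem, $t\mapsto z(t)$ is holomorphic on $\C$. It is bounded, so Liouville's theorem gives $z(t)=z(0)=a$.
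\end{proof}

\section{Vector bundles have enough sections on a shell}\label{sections}

The next lemma is the only place where $n\geq3$ is needed.

\begin{lemma}\label{cousin}
Let $G$ be a shell, let $\rho>0$ be less than the inner radius of $A_1$, and put $W=\{z\in G:|z_1|>\rho\}$. Then $H^1(W,\cO)=0$.
\end{lemma}

\begin{proof}
The sets $W_j=U_j\cap W$ form a Stein cover of $W$. They and all their intersections are nonempty products of planar domains. Let $f_{ij}\in\cO(W_i\cap W_j)$ be a cocycle. For $j<n$, split the Laurent series of $f_{jn}$ in $z_n$ into its nonnegative and negative powers:
\[
f_{jn}=f_j^++f_j^-,\qquad f_j^+\in\cO(W_j),\quad f_j^-\in\cO(W_j\cap W_n).
\]
For $i,j<n$, the difference $f_{in}-f_{jn}=f_{ij}$ is holomorphic for $z_n$ in the whole disc $D_n$. Hence $f_i^-=f_j^-$ on $W_i\cap W_j\cap W_n$.

Since $n\geq3$, the functions $f_1^-$ and $f_2^-$ are both defined, and they give a holomorphic function on $(W_1\cup W_2)\cap W_n$. This is the part of $W_n$ where $z_1\in A_1$ or $z_2\in A_2$. By (H) in the variable $z_2$, the function extends to some $g_n\in\cO(W_n)$. By the identity theorem, $g_n=f_j^-$ on $W_j\cap W_n$ for all $j<n$.

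Put $g_j=-f_j^+$ for $j<n$. Then $f_{jn}=g_n-g_j$. For $i,j<n$ we get $f_{ij}=f_{in}-f_{jn}=g_j-g_i$ on $W_i\cap W_j\cap W_n$, hence on $W_i\cap W_j$. So the cocycle is a coboundary.
\end{proof}

\begin{lemma}\label{finite}
If $E$ is a holomorphic vector bundle on $X$ and $G$ is a shell, then $H^1(G,E)$ is finite-dimensional.
\end{lemma}

\begin{proof}
Replace $A_1$ by an annulus $A_1'\Supset A_1$, with inner radius $\rho>1$. The new shell is $G\cup V$, where $V=A_1'\times D_2\times\dots\times D_n$, and $G\cap V$ is the set $W$ of Lemma~\ref{cousin}. The Stein set $V$ is relatively compact in the Stein set $\{|z_1|>1\}\subset X$. By (C), $E|_V$ is a direct summand of a trivial bundle, so Lemma~\ref{cousin} gives $H^1(W,E)=0$. The Mayer--Vietoris sequence
\[
H^1(G\cup V,E)\longrightarrow H^1(G,E)\oplus H^1(V,E)\longrightarrow H^1(W,E)=0
\]
shows that every class in $H^1(G,E)$ extends to the new shell.

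Enlarge $A_2,\dots,A_n$ in turn in the same way. We obtain a shell $G'=\bigcup_jU_j'$ such that $U_j\Subset U_j'$ for all $j$ and the restriction $H^1(G',E)\to H^1(G,E)$ is onto. For the Stein covers $\cU=(U_j)$ and $\cU'=(U_j')$, this says that the map
\[
u:Z^1(\cU',E)\oplus C^0(\cU,E)\longrightarrow Z^1(\cU,E),\qquad u(f,g)=f|_{\cU}+\delta g,
\]
is onto. These spaces of \v Cech cocycles and cochains are Fr\'echet spaces under locally uniform convergence. The map $c(f,g)=f|_{\cU}$ is compact by Montel's theorem. By (S), the image $\delta C^0(\cU,E)$ of $u-c$ has finite codimension in $Z^1(\cU,E)$.
\end{proof}

\begin{lemma}\label{generated}
Let $E$ be a holomorphic vector bundle on $X$ and let $G$ be a shell. For every $x\in G$ and $v\in E_x$ there is a holomorphic section $\sigma$ of $E|_G$ with $\sigma(x)=v$.
\end{lemma}

\begin{proof}
By symmetry we may assume $x\in U_1$. Then the hypersurface $Y=\{z\in G:z_1=x_1\}$ is the polydisc $\{x_1\}\times D_2\times\dots\times D_n$. Multiplication by $z_1-x_1$ gives an exact sequence of sheaves $0\to E\to E\to E|_Y\to0$ on $G$, and hence an exact sequence
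\[
H^0(G,E)\to H^0(Y,E)\to H^1(G,E)\xrightarrow{\,z_1-x_1\,}H^1(G,E)\to H^1(Y,E).
\]
The last group vanishes by (C). So $z_1-x_1$ acts surjectively on $H^1(G,E)$, and by Lemma~\ref{finite} it also acts injectively. Thus every holomorphic section of $E$ over $Y$ extends to $G$. By (C), some section over $Y$ takes the value $v$ at $x$.
\end{proof}

\section{Proof of the Theorem}

Fix a shell $G\subset\Delta$. For a spray $(E,\pi,s)$ on $X$ and a holomorphic section $\sigma$ of $E|_G$, put
\[
F_{s,\sigma}(z,t)=s\bigl(t\,\sigma(z)\bigr),\qquad (z,t)\in G\times\C.
\]
By Lemma~\ref{rigid}, each $F_{s,\sigma}$ extends holomorphically to $\Delta\times\C$, and $K$ is contained in
\[
Z=\{z\in\Delta:F_{s,\sigma}(z,1)=z\text{ for all }s\text{ and }\sigma\}.
\]
Let $x\in Z\cap G$. For any spray and any $v\in E_x$, Lemma~\ref{generated} gives a section $\sigma$ with $\sigma(x)=v$, so $s(v)=F_{s,\sigma}(x,1)=x$. Thus every spray is constant on its fibre over $x$, and $\mathrm d_{0_x}s(E_x)=0$. So $X$ is not subelliptic as soon as $Z$ meets $G$.

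If $K=\overline{\B^n}$, then $Z=\Delta$ by the identity theorem. This proves the theorem of Andrist and Wold. Moreover $s=\pi$ on $E|_G$, and hence on the connected manifold $E$.

For a general infinite compact set $K$, note that $Z$ is a closed analytic subset of $\Delta$, being the common zero set of a family of holomorphic functions. If $Z$ missed $G$, it would be a compact analytic subset of $\Delta$, hence finite. This is impossible because $K\subset Z$. \qed

\begin{thebibliography}{99}

\bibitem{AG} A. Andreotti and H. Grauert, \emph{Th\'eor\`emes de finitude pour la cohomologie des espaces complexes}, Bull. Soc. Math. France \textbf{90} (1962), 193--259.

\bibitem{ASW} R. B. Andrist, N. Shcherbina and E. F. Wold, \emph{The Hartogs extension theorem for holomorphic vector bundles and sprays}, Ark. Mat. \textbf{54} (2016), 299--319; arXiv:1410.2578.

\bibitem{AW} R. B. Andrist and E. F. Wold, \emph{The complement of the closed unit ball in $\C^3$ is not subelliptic}, arXiv:1303.1804 (2013).

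\bibitem{C} H. Cartan, \emph{Sur le premier probl\`eme de Cousin}, C. R. Acad. Sci. Paris \textbf{207} (1938), 558--560.

\bibitem{CS} H. Cartan and J.-P. Serre, \emph{Un th\'eor\`eme de finitude concernant les vari\'et\'es analytiques compactes}, C. R. Acad. Sci. Paris \textbf{237} (1953), 128--130.

\bibitem{F} F. Forstneri\v c, \emph{The Oka principle for sections of subelliptic submersions}, Math. Z. \textbf{241} (2002), 527--551.

\bibitem{GH} P. Griffiths and J. Harris, \emph{Principles of Algebraic Geometry}, Wiley, 1978.

\bibitem{G} M. Gromov, \emph{Oka's principle for holomorphic sections of elliptic bundles}, J. Amer. Math. Soc. \textbf{2} (1989), 851--897.

\bibitem{GR} R. C. Gunning and H. Rossi, \emph{Analytic Functions of Several Complex Variables}, Prentice-Hall, 1965.

\bibitem{K20} Y. Kusakabe, \emph{Oka complements of countable sets and nonelliptic Oka manifolds}, Proc. Amer. Math. Soc. \textbf{148} (2020), 1233--1238; arXiv:1907.12024.

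\bibitem{K26} Y. Kusakabe, \emph{Every Gromov elliptic domain is meromorphically pseudoconvex}, arXiv:2610.20574 (2026).

\bibitem{Siu} Y.-T. Siu, \emph{Techniques of Extension of Analytic Objects}, Lecture Notes in Pure and Applied Mathematics 8, Marcel Dekker, 1974.

\end{thebibliography}

\end{document}
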